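\documentclass[12pt]{amsart}
\usepackage{fullpage,url}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title{Symbols in Milnor $K$-theory modulo the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any field $F$ of characteristic $p$, we prove that an element of $K^M_n(F)/p$
which becomes a symbol over a separable extension is already a symbol over $F$, and
that if $[F:F^p]=p^n$ then every element of $K^M_n(F)/p$ is a symbol.
\end{abstract}

\maketitle

Let $F$ be a field of characteristic $p$ with $[F:F^p]=p^n$. Is every element of
$K^M_n(F)/p$ a single symbol $\{f_1,\ldots,f_n\}$? Theorem \ref{main} shows that the
answer is yes for all $p$ and $n$. It also characterizes the symbols over an arbitrary
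field of characteristic $p$, and bounds the number of symbols needed to write any
element when $[F:F^p]$ is finite.

To the best of our knowledge the question goes back to Tate, who treated the case where
$n=2$ and $F$ is closed under taking $(p-1)$st roots (cf. \cite{ct}). The work of Kato
\cite{kato2}, \cite{kato} gives a positive answer when $p=2$, and for odd $p$ it gives
one after an extension of $F$ of degree prime to $p$. Removing that extension is the
analogue for $K^M_n/p$ of Albert's problem on the cyclicity of division algebras of
degree $p$, which was recently solved for $p=5$ by Belmans and Van den Bergh
\cite{bvdb}. We use no results on Albert's problem, and we do not solve it.

\section{Preliminaries}

Throughout, $F$ is a field of characteristic $p>0$, and $n \ge 1$. We write
$\Omega^n_F$ for the space of absolute differential $n$-forms, and $\dlog f=df/f$.
There is a homomorphism
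$$
\dlog \colon K^M_n(F)/p \to \Omega^n_F, \qquad
\{f_1,\ldots,f_n\} \mapsto \dlog f_1 \wedge \cdots \wedge \dlog f_n ,
$$
and the forms in its image are called {\em logarithmic}.

Elements $b_1,\ldots,b_r$ of $F$ are {\em $p$-independent} if the monomials $b^\alpha$,
$\alpha \in \{0,\ldots,p-1\}^r$, are linearly independent over $F^p$. We then call them
a {\em $p$-basis} of the field $F^p(b_1,\ldots,b_r)$. For $h$ in this field, the
{\em constant term} $[h] \in F^p$ is the coefficient of $1$ in the expansion of $h$ in
these monomials. It depends on the $b_i$, but it does not change when the family is
enlarged. The same terms apply to infinite families, and every $p$-independent family
extends to a $p$-basis of $F$, which we take to be totally ordered. The forms
$$
\omega_s=\dlog b_{s_1} \wedge \cdots \wedge \dlog b_{s_n}, \qquad s=(s_1<\cdots<s_n),
$$
are then an $F$-basis of $\Omega^n_F$, and for $c \in F^p$ we have
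\begin{equation} \label{d}
d(c\, b^\alpha \omega_s)=c\, b^\alpha \Big( \sum_i \alpha_i \dlog b_i \Big) \wedge
\omega_s .
\end{equation}

Here are the known facts on which we rely; Chapter 9 of \cite{gs} is a general
reference.

\begin{proposition} \label{facts}
Let $F$ be as above.

(a) Elements $b_1,\ldots,b_r$ are $p$-independent if and only if $db_1,\ldots,db_r$ are
linearly independent. In that case $dg$ lies in their span if and only if
$g \in F^p(b_1,\ldots,b_r)$.

(b) Let $K/F$ be a separable extension, not necessarily algebraic. Then $F$ and $K^p$
are linearly disjoint over $F^p$, so $p$-independent elements of $F$ remain
$p$-independent in $K$, and $\Omega^n_F \otimes_F K \to \Omega^n_K$ is injective. This
map is bijective if $K/F$ is also algebraic.

(c) A closed form $\sum h_s \omega_s$ is exact if and only if $[h_s]=0$ for all $s$.

(d) (Bloch, Gabber, Kato) The map $\dlog$ is injective on $K^M_n(F)/p$. A form
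$\sum h_s \omega_s$ is logarithmic if and only if it is closed and $[h_s]=h_s^p$ for
all $s$.

(e) (Cartier) Let $F^p \subseteq E_0 \subset E=E_0(b) \subseteq F$ with $[E:E_0]=p$,
and let $\partial$ be the $E_0$-derivation of $E$ with $\partial b=b$. If
$u=\sum_{j=0}^{p-1} u_j b^j$, with $u_j \in E_0$, satisfies $u_0=u^p$, then
$u=\partial x/x$ for some $x \in E^*$.

(f) (Jacobson) Let $F^p \subseteq E \subseteq F$ with $[E:F^p]$ finite. Let
$\mathfrak g$ be an $E$-subspace of $\Der_{F^p}(E)$ which is closed under brackets and
$p$th powers. Then $\mathfrak g=\Der_L(E)$ for a field $L$ between $F^p$ and $E$, and
$[E:L]=p^{\dim_E \mathfrak g}$.
\end{proposition}

{\em Proof:} For (a) and (b) see \cite{matsumura}, \S 26, and for (f) see
\cite{jacobson}, Chapter IV, \S 8. By (\ref{d}), the de Rham complex is a direct sum of
subcomplexes indexed by the monomials $b^\alpha$. The differential is zero for
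$\alpha=0$. For $\alpha \ne 0$ it is the wedge product with a nonzero vector, so that
summand is acyclic. This gives (c).

Theorem 2.1 of \cite{bk} says that $\dlog$ is injective, and that its image consists of
the forms for which $\sum (h_s^p-h_s)\omega_s$ is exact. Since $\sum h_s^p \omega_s$ is
closed, (c) turns this into (d).

For (e), we have $\partial^p=\partial$ and $\partial^{p-1}(u)=u-u_0$. Jacobson's
formula for the $p$th power of an operator gives
$$
(\partial-u)^p=\partial^p-u^p-\partial^{p-1}(u)=\partial-u .
$$
So $\partial-u$ has an eigenvector $x' \in E$ with eigenvalue $j \in \{0,\ldots,p-1\}$,
and we can take $x=x'b^{-j}$. $\blacksquare$

\smallskip

We will often use the following special case of (c). If $g \in F^p(b_1,\ldots,b_n)$,
then the form $g \dlog b_1 \wedge \cdots \wedge \dlog b_n$ is closed, and it is exact
precisely when $[g]=0$.

\section{Logarithmic forms: a Galois-equivariant construction}

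We begin with a version of the lemma that Kato uses in \cite{kato} to produce symbols
over extensions of degree prime to $p$. We will need to know how the Galois group acts
on the entries of the symbol, so we give a full proof. If $\alpha \ne 0$, let
${\rm top}(\alpha)$ be the largest $i$ with $\alpha_i \ne 0$. Increasing tuples are
ordered lexicographically.

\begin{proposition} \label{kato}
Let $b_1,\ldots,b_r \in F$ be $p$-independent, and let $s=(s_1<\cdots<s_n)$ have entries
in $\{1,\ldots,r\}$. Let $h \in F^p(b_1,\ldots,b_r)$. Assume that $[h] \ne 0$, and that
${\rm top}(\alpha) \in s$ for every monomial $b^\alpha \ne 1$ occurring in $h$. Then
there are a finite Galois extension $K/F$ with group $\Delta$, characters
$\chi_i \colon \Delta \to {\mathbb F}_p^*$, and elements $c \in K^*$ and
$y_i \in K^p(b_1,\ldots,b_{s_i})^*$, for $1 \le i \le n$, such that

(i) $\sigma(\dlog y_i)=\chi_i(\sigma) \dlog y_i$ for all $\sigma \in \Delta$;

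(ii) $\dlog y_1 \wedge \cdots \wedge \dlog y_n-c\,\omega_s$ is a $K$-linear combination
of the $\omega_t$ with $t<s$ and with entries in $\{1,\ldots,r\}$;

(iii) $c=c^p h/[h]$.

\noindent If $[h]=h^p$, we can arrange in addition that $c=h$ and
$\chi_1 \cdots \chi_n=1$.
\end{proposition}

{\em Proof:} Put $S_0=[h]$. For $1 \le i \le n$, let $S_i$ be the sum of those terms of
$h$ which involve only $b_1,\ldots,b_{s_i}$. Each $S_i$ has constant term $[h]$, so it
is nonzero. By hypothesis $S_n=h$, and every monomial of $S_i-S_{i-1}$ contains
$b_{s_i}$ with a nonzero exponent.

Choose $\lambda_i$ in a separable closure of $F$ with
$$
\lambda_i^{p-1}=S_{i-1}/S_i ,
$$
and let $K=F(\lambda_1,\ldots,\lambda_n)$. The $(p-1)$st roots of unity form the group
${\mathbb F}_p^*$, so $K/F$ is Galois, its group $\Delta$ has order prime to $p$, and
$\chi_i(\sigma)=\sigma(\lambda_i)/\lambda_i$ defines a character with values in
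${\mathbb F}_p^*$.

Write $K_j=K^p(b_1,\ldots,b_j)$; these fields are $\Delta$-stable. The equation
$\lambda_i=\lambda_i^p S_i/S_{i-1}$ shows that $\lambda_i \in K_{s_i}$. It also shows
that when $\lambda_i$ is expanded in powers of $b_{s_i}$ over $K_{s_i-1}$, the
coefficient of $1$ is $\lambda_i^p$. By Proposition \ref{facts}(e), applied in $K$,
there is an $x_i \in K_{s_i}^*$ with
\begin{equation} \label{lead}
\dlog x_i \equiv \lambda_i \dlog b_{s_i} \pmod{db_1,\ldots,db_{s_i-1}} .
\end{equation}
The average
$$
\frac{1}{|\Delta|} \sum_{\sigma \in \Delta} \chi_i(\sigma)^{-1} \dlog \sigma(x_i)
$$
has coefficients in ${\mathbb F}_p$, so it equals $\dlog y_i$ for some
$y_i \in K_{s_i}^*$. It satisfies (i), and it still satisfies the congruence
(\ref{lead}). Taking the wedge product gives (ii) with $c=\lambda_1 \cdots \lambda_n$.
Since $c^{p-1}=S_0/S_n=[h]/h$, we get (iii).

Suppose finally that $[h]=h^p$. Then $c^{p-1}=h^{p-1}$, so after multiplying
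$\lambda_1$ at the outset by an element of ${\mathbb F}_p^*$ we have $c=h$. As $h$ is
fixed by $\Delta$, the product of the $\chi_i$ is trivial. $\blacksquare$

\smallskip

The elements $y_i$ need not lie in $F$, but the subfields they generate do descend. To
use this, it helps to replace forms by linear functionals. Let $L$ be a field with
$F^p \subseteq L \subseteq F$ and $[L:F^p]$ finite. A {\em mean} on $L$ is an
$F^p$-linear map $\tau \colon L \to F^p$ with $\tau(1)=1$. Two fields $L_1,L_2$ between
$F^p$ and $L$ are {\em independent} for $\tau$ if
$$
\tau(g_1g_2)=\tau(g_1)\tau(g_2) \quad \text{for all } g_1 \in L_1, \ g_2 \in L_2 .
$$

\begin{theorem} \label{complement}
Let $\tau$ be a mean on $L$, and let $f$ be any element of $L \setminus F^p$. Then there
is a field $M$ between $F^p$ and $L$ such that $L=F^p(f) \otimes_{F^p} M$, and such that
$F^p(f)$ and $M$ are independent for $\tau$.
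\end{theorem}

{\em Proof:} Extend $b_1=f$ to a $p$-basis $b_1,\ldots,b_n$ of $L$. The pairing
$(g,h) \mapsto [gh]$ on $L$ is nondegenerate, because $L$ is a field. So there is an
$h \in L$ with $\tau(g)=[gh]$ for all $g$, and $[h]=1$.

Apply Proposition \ref{kato} with $r=n$ and $s=(1,\ldots,n)$, in which case the
condition on monomials is empty. We obtain elements $y_i$ of the field
$L'=K^p(b_1,\ldots,b_n)=L \otimes_{F^p} K^p$ with
\begin{equation} \label{split}
\dlog y_1 \wedge \cdots \wedge \dlog y_n=c^p\, h\, \omega_s \ne 0 .
\end{equation}
In particular $y_1,\ldots,y_n$ is a $p$-basis of $L'$ over $K^p$, and
$K^p(y_1)=K^p(f)$.

Extend $\tau$ to a $K^p$-linear map $L' \to K^p$. By Proposition \ref{facts}(c), an
element $g \in L'$ has $\tau(g)=0$ exactly when $gh\omega_s$ is exact in $\Omega^n_K$.
Now use (\ref{split}), together with Proposition \ref{facts}(c) for the $p$-basis
$y_1,\ldots,y_n$. We find that $\tau(y^\alpha)=0$ for every monomial $y^\alpha \ne 1$.
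Thus $\tau$ is the constant term with respect to the $y_i$. It follows, by checking on
monomials, that $K^p(f)$ and $M'=K^p(y_2,\ldots,y_n)$ are independent for $\tau$. Their
tensor product over $K^p$ is $L'$.

By condition (i) and Proposition \ref{facts}(a), we have $\sigma(y_i) \in K^p(y_i)$ for
all $\sigma \in \Delta$. So $M'$ is $\Delta$-stable. The extension $K^p/F^p$ is Galois
with group $\Delta$, and Galois descent gives $M'=M \otimes_{F^p} K^p$, where
$M=M' \cap L$. Both of the required properties pass from $M'$ to $M$. $\blacksquare$

\section{Elements whose powers have mean zero}

The extension $K$ in the proof above depends on $f$, but it does not appear in the
statement of Theorem \ref{complement}. We can therefore apply that theorem repeatedly,
changing $f$ each time, without ever leaving $F$. This is the main step of the paper.

\begin{theorem} \label{moments}
Let $\tau$ be a mean on $L$, and assume that $[L:F^p] \ge p^2$. Then there is an
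$f \in L \setminus F^p$ such that $\tau(f^j)=0$ for every integer $j$ prime to $p$.
\end{theorem}

{\em Proof:} For $f \in L^*$ we have $\tau(f^{j+p})=f^p\tau(f^j)$. So the set
$$
J(f)=\{\, j \in {\mathbb F}_p^* : \tau(f^j)=0 \,\}
$$
is well defined. Choose $f \in L \setminus F^p$ so that $J(f)$ has as many elements as
possible, and suppose that some $j \in {\mathbb F}_p^*$ is not in $J(f)$.

Let $M$ be the field given by Theorem \ref{complement} for this $f$. Since
$[M:F^p] \ge p$, there is a nonzero $w \in M$ with $\tau(w)=0$. Choose an integer $j'$
with $jj' \equiv 1 \pmod p$, and put $z=w^{j'}$. Then $j \in J(z)$. By independence,
$$
\tau\big((fz)^i\big)=\tau(f^i)\,\tau(z^i)
$$
for all integers $i$. Hence $J(fz)=J(f) \cup J(z)$, and this set is strictly larger than
$J(f)$. Also $fz \notin F^p$, since $J(g)$ is empty for every nonzero $g \in F^p$. This
contradicts the choice of $f$. $\blacksquare$

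\section{Recovering the symbol}

We now go back from means to forms. The first result is a normal form, and it does not
require the form to be logarithmic.

\begin{theorem} \label{normal}
Let $b_1,\ldots,b_n \in F$ be $p$-independent, let $L=F^p(b_1,\ldots,b_n)$, and let
$\omega=h \dlog b_1 \wedge \cdots \wedge \dlog b_n$, with $h \in F$, be closed and not
exact.

(i) There are a $p$-basis $f_1,\ldots,f_{n-1},e$ of $L$ and an element $u \in F^p(e)$
such that
$$
\omega=\dlog f_1 \wedge \cdots \wedge \dlog f_{n-1} \wedge u \dlog e .
$$

(ii) If $\omega$ is logarithmic, then $\omega=\dlog f_1 \wedge \cdots \wedge \dlog f_n$
for some $f_1,\ldots,f_n \in L^*$.
\end{theorem}

{\em Proof:} Since $\omega$ is closed, $dh$ lies in the span of the $db_i$, and so
$h \in L$. Since $\omega$ is not exact, $[h] \ne 0$. Thus $\tau(g)=[gh]/[h]$ is a mean
on $L$. Its kernel has a description which does not mention the $b_i$:
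\begin{equation} \label{kernel}
\tau(g)=0 \iff g\omega \text{ is exact}.
\end{equation}

If $n \ge 2$, choose $f_1$ by Theorem \ref{moments}, and then write
$L=F^p(f_1) \otimes M_1$ by Theorem \ref{complement}. The restriction of $\tau$ to
$M_1$ is a mean, so we can do the same for $M_1$, and so on, until we reach a field
$M_{n-1}=F^p(e)$ of degree $p$. (If $n=1$, just take $e=b_1$.) We get a $p$-basis
$f_1,\ldots,f_{n-1},e$ of $L$ such that
$$
\tau(f_1^{\alpha_1} \cdots f_{n-1}^{\alpha_{n-1}} e^i)
=\tau(f_1^{\alpha_1}) \cdots \tau(f_{n-1}^{\alpha_{n-1}})\,\tau(e^i)
$$
for all integer exponents. This product is zero unless $p$ divides every $\alpha_j$.

Write $\omega=u \dlog f_1 \wedge \cdots \wedge \dlog f_{n-1} \wedge \dlog e$. As before,
$u \in L$. The coefficient of a monomial $f^\alpha e^i$ in $u$ is the constant term of
$f^{-\alpha}e^{-i}u$ with respect to the new $p$-basis. If $\alpha \ne 0$, then
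$f^{-\alpha}e^{-i}\omega$ is exact by (\ref{kernel}), so this coefficient vanishes.
Hence $u \in F^p(e)$, and we have (i).

If $\omega$ is logarithmic, then $[u]=u^p$ by Proposition \ref{facts}(d). Proposition
\ref{facts}(e), with $E_0=F^p$, then gives $f_n \in F^p(e)^*$ with
$u \dlog e=\dlog f_n$, and we have (ii). $\blacksquare$

\smallskip

A nonzero logarithmic form is never exact, by parts (c) and (d) of Proposition
\ref{facts}. So (ii) applies to every nonzero logarithmic form of the given shape. Next
we show that this shape can be detected over any separable extension.

\begin{theorem} \label{descent}
Let $K/F$ be a separable extension and let $\omega \in \Omega^n_F$. If
$\omega=\dlog a_1 \wedge \cdots \wedge \dlog a_n$ in $\Omega^n_K$ for some
$a_i \in K^*$, then $\omega=\dlog f_1 \wedge \cdots \wedge \dlog f_n$ for some
$f_i \in F^*$.
\end{theorem}

{\em Proof:} If $\omega=0$, take all $f_i=1$. Otherwise $\omega$ is nonzero in
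$\Omega^n_K$, and the $da_i$ are linearly independent.

\begin{lemma} \label{foliation}
We can write $\omega=h \dlog c_1 \wedge \cdots \wedge \dlog c_n$ with
$h,c_1,\ldots,c_n \in F^*$.
\end{lemma}

{\em Proof of lemma:} Choose a finite part $b_1,\ldots,b_r$ of a $p$-basis of $F$ so
large that $\omega$ involves only $db_1,\ldots,db_r$ and has its coefficients in
$E=F^p(b_1,\ldots,b_r)$. Then $\omega$ can be viewed as an element of
$\Omega^n_{E/F^p}$. Let $\iota_D$ denote contraction with a derivation $D$, and put
$$
\mathfrak g=\{\, D \in \Der_{F^p}(E) : \iota_D \omega=0 \,\} .
$$
The contraction $\iota_D\omega$ depends linearly on $Db_1,\ldots,Db_r$, and the rank of
this linear map is the same over $E$ as over $K$. Over $K$ the rank is $n$, because
$\omega$ is a nonzero product of $n$ one-forms there. So $\dim_E \mathfrak g=r-n$.

The $b_i$ are $p$-independent in $K$, so every $D \in \Der_{F^p}(E)$ extends to a
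derivation $\widetilde D$ of $K$. For any such extension, $D$ lies in $\mathfrak g$ if
and only if $\widetilde D a_1=\cdots=\widetilde D a_n=0$. This last condition is
preserved by brackets and $p$th powers, so $\mathfrak g$ is closed under both
operations. By Proposition \ref{facts}(f), $\mathfrak g=\Der_L(E)$ for a field $L$ with
$[L:F^p]=p^n$.

Take a $p$-basis $c_1,\ldots,c_n$ of $L$, and extend it to a $p$-basis $c_1,\ldots,c_r$
of $E$. Contraction with $\partial/\partial c_j$ kills $\omega$ for every $j>n$.
Therefore $\omega$ is a multiple of $dc_1 \wedge \cdots \wedge dc_n$. $\Box$

\smallskip

The form $\omega$ is closed over $K$, hence over $F$, and so
$h \in F^p(c_1,\ldots,c_n)$. The constant term of $h$ with respect to the $c_i$ is the
same whether we compute it in $F$ or in $K$. It equals $h^p$, since $\omega$ is
logarithmic over $K$. By Proposition \ref{facts}(d), $\omega$ is logarithmic over $F$,
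and Theorem \ref{normal}(ii) finishes the proof. $\blacksquare$

\section{Further results and conclusions}

Theorem \ref{descent} lets us carry out Kato's induction on the leading term of a
logarithmic form entirely over $F$. No transfer is needed, and so we keep control of
the number of symbols.

\begin{proposition} \label{length}
If $[F:F^p]=p^r$, then every logarithmic $n$-form over $F$ is a sum of at most
$\binom{r}{n}$ forms $\dlog f_1 \wedge \cdots \wedge \dlog f_n$ with $f_i \in F^*$.
\end{proposition}

{\em Proof:} Fix a $p$-basis $b_1,\ldots,b_r$ of $F$. Let $\omega=\sum h_t\omega_t$ be
logarithmic and nonzero, and let $s$ be the largest tuple with $h_s \ne 0$. Then
$[h_s]=h_s^p \ne 0$. Write $h_{t,\alpha} \in F^p$ for the coefficient of $b^\alpha$ in
$h_t$.

We check the other hypothesis of Proposition \ref{kato} for $h_s$. Let $\alpha \ne 0$,
and suppose that $m={\rm top}(\alpha)$ is not in $s$. By (\ref{d}), the coefficient of
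$b^\alpha \omega_{s \cup \{m\}}$ in $d\omega=0$ is
$$
\pm\, \alpha_m h_{s,\alpha}+\sum_{i \in s} \pm\, \alpha_i\,
h_{(s \cup \{m\}) \setminus \{i\},\,\alpha} .
$$
If $i \in s$ and $\alpha_i \ne 0$, then $i<m$, so $(s \cup \{m\}) \setminus \{i\}$ is
larger than $s$. Hence every term of the sum is zero, and $h_{s,\alpha}=0$, as required.

Proposition \ref{kato}, including its last sentence, now gives a form
$\eta=\dlog y_1 \wedge \cdots \wedge \dlog y_n$ over $K$ which is fixed by $\Delta$ and
has leading term $h_s\omega_s$. By Proposition \ref{facts}(b), $\eta$ lies in
$\Omega^n_F$. By Theorem \ref{descent}, $\eta=\dlog f_1 \wedge \cdots \wedge \dlog f_n$
with $f_i \in F^*$. The difference $\omega-\eta$ is logarithmic and involves only tuples
smaller than $s$. There are $\binom{r}{n}$ tuples in all, so we reach $0$ after at most
that many steps. $\blacksquare$

\smallskip

More than one symbol can be needed as soon as $r>n$, even when the form is a product of
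one-forms. Take $F={\mathbb F}_p(x,y,z)$ and $u=x/(1+x)$. The image of
$\{x,y\}+\{1+x,z\}$ is
$$
\dlog x \wedge (\dlog y+u \dlog z) .
$$
Contraction with $D=z\partial_z-uy\partial_y$ kills this form, while contraction with
$D^p=z\partial_z-u^py\partial_y$ does not. As in the proof of Lemma \ref{foliation},
this cannot happen for a symbol.

There is also a geometric reading of Theorem \ref{normal}. Let $X$ be an integral
variety of dimension $n$ over a perfect field of characteristic $p$, so that its
function field satisfies $[F:F^p]=p^n$. The condition in Proposition \ref{facts}(d)
says that a form is fixed by the Cartier operator. So every nonzero rational $n$-form
on $X$ fixed by the Cartier operator is the pullback of
$\dlog t_1 \wedge \cdots \wedge \dlog t_n$ under a generically \'etale rational map
$X \dashrightarrow {\mathbb G}_m^n$. Over an algebraically closed field this applies,
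for instance, to a suitably scaled regular volume form on an ordinary abelian variety
or an ordinary K3 surface.

We end by stating our results in terms of $K$-theory.

\begin{theorem} \label{main}
Let $F$ be any field of characteristic $p>0$, let $n \ge 1$, and let
$\xi \in K^M_n(F)/p$. The following are equivalent:

\begin{enumerate}

\item $\xi$ is a symbol;

\item $\xi$ becomes a symbol over some separable extension of $F$ (for example, one of
finite degree prime to $p$);

\item $\dlog \xi=g\, dc_1 \wedge \cdots \wedge dc_n$ for some $g,c_1,\ldots,c_n \in F$.

\end{enumerate}

Moreover, if $[F:F^p]=p^r$, then $\xi$ is a sum of at most $\binom{r}{n}$ symbols. In
particular, if $[F:F^p]=p^n$, then every element of $K^M_n(F)/p$ is a symbol.
\end{theorem}

{\em Proof of theorem:} Clearly (1) implies (2) and (3). Since $\dlog$ is injective, it
is enough to prove the remaining assertions for the form $\dlog \xi$, and we may assume
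that this form is nonzero. Then (2) implies (1) by Theorem \ref{descent}, and (3)
implies (1) by Theorem \ref{normal}(ii). The bound is Proposition \ref{length}.
$\blacksquare$

\end{document}
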